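\documentclass[11pt]{amsart}
\usepackage{amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bA}{\mathbb A}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bL}{\mathbb L}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
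\newcommand{\cZ}{\mathcal Z}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\irr}{\mathrm{irr}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cl}{Cl}

\title{Moduli of pointed genus one curves as iterated weighted blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
For every $n\ge2$ we obtain $\Mb_{1,n}$ from an explicit weighted complete intersection by blowing up linear sections, first with weights and then without. The construction works over any base scheme, once weighted blow-ups are suitably extended to characteristics $2$ and $3$. For $n\geq 4$, we prove that no birational contraction of the moduli space has a class group of smaller rank than our starting point. We also determine all $g$, $n$ and characteristics for which $\Mb_{g,n}$ is an iterated weighted blow-up of a weighted projective stack.
\end{abstract}
\maketitle

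\section{Introduction}

Kapranov \cite{Kap} showed that the cotangent line at a marking maps $\Mb_{0,n}$ to $\mathbb P^{n-3}$, and that this map is a sequence of blow-ups of linear spaces. In genus one, Inchiostro \cite{Inc} proved that if $6$ is invertible, then $\Mb_{1,2}$ is the blow-up of a point of $\cP(2,3,4)$ with weights $4$ and $6$. We remove both of his restrictions, on the number of markings and on the base.

Fix $n\ge2$, and put $m=n-1$ and $[m]=\{1,\dots,m\}$. When $6$ is invertible, let
\[
\cX_n=\{y_i^2=x_i^3+ax_i+b\ \text{ for all } i\in[m]\}\subset\cP(4,6,2,3,\dots,2,3),
\]
where $a,b,x_i,y_i$ have weights $4,6,2,3$. After eliminating $b$, this is a complete intersection of $n-2$ sextics. In particular $\cX_2=\cP(2,3,4)$.

\begin{theorem}\label{thm:main}
Over any scheme on which $6$ is invertible, and for every $n\geq2$, the stack $\Mb_{1,n}$ is obtained from $\cX_n$ by the following blow-ups.
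\begin{enumerate}
\item For each $I\subsetneq[m]$, in order of decreasing cardinality, blow up the strict transform of
\[\{a=b=0,\ x_i=y_i=0\text{ for }i\in I\},\]
with weights $4,6,2,3$ on the transforms of $a,b,x_i,y_i$. The center is the smooth permutohedral toric variety of dimension $m-|I|-1$.
\item Blow up the product of the ideals of the strict transforms of $\{x_i=x_j,\ y_i=-y_j\}$, for $i<j$. This is a small resolution.
\item For each $J\subset[m]$ with $|J|\ge3$, in order of decreasing cardinality, blow up the strict transform of $\{x_i=x_j,\ y_i=y_j\text{ for }i,j\in J\}$. The center is smooth.
\end{enumerate}
The resulting map $\Mb_{1,n}\to\cX_n$ pulls $\cO(1)$ back to the cotangent line $\bL_n$ at the last marking.
\end{theorem}

For $n=2$ there is a single blow-up, and we recover \cite[Theorem 1.1]{Inc}.

Over an arbitrary base, we define $\cX_n$ as the stack of Weierstrass curves with $m$ points $p_i$ away from the origin, omitting cuspidal curves with every $p_i$ at the cusp. In characteristics $2$ and $3$ the substitutions $(x,y)\mapsto(x+r_2,y+r_1x+r_3)$ cannot be used up to shorten the equation. We therefore give them weights as well, and rescale them together with the coordinates. We call the resulting proper modification a \emph{Weierstrass blow-up} (Definition \ref{def:wb}). When $6$ is invertible, it is a weighted blow-up in the usual sense.

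\begin{theorem}\label{thm:Z}
Over any scheme, and for every $n\ge2$, the stack $\cX_n$ is proper with finite diagonal, and $\Mb_{1,n}$ is obtained from it by the following operations, in the same order as above:
\begin{enumerate}
\item Weierstrass blow-ups of the strict transforms of the loci where the curve is cuspidal and $p_i$ is the cusp for all $i\in I$;
\item the blow-up of the strict transforms of the loci $p_i=-p_j$, which is a small resolution;
\item the blow-ups of the strict transforms of the diagonals $\{p_i=p_j\text{ for }i,j\in J\}$, which are smooth.
\end{enumerate}
Again $\cO(1)$ pulls back to $\bL_n$.
\end{theorem}

The stack $\cX_n$ is singular for $n\geq3$, and one might hope to start instead from a weighted projective stack, using only weighted blow-ups in the usual sense. Our next result says exactly when this is possible. It also shows that for $n\ge4$ the map to $\cX_n$ contracts as many divisors as any birational morphism to a projective variety can.

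\begin{theorem}\label{thm:sharp}
Let $k$ be an algebraically closed field.
\begin{enumerate}
\item Let $n\geq4$. If the coarse space $\overline M_{1,n}$ has a birational morphism onto a normal projective variety $P$, then
\[\operatorname{rank}\Cl(P)\geq 1+\binom{n-1}{2}.\]
The coarse space of $\cX_n$ attains this bound.
\item Let $2g-2+n>0$. Then $\Mb_{g,n}$ is obtained from a weighted projective stack by finitely many weighted blow-ups, with arbitrary centers, if and only if either $g=0$, or $g=1$, $n\le3$ and $\operatorname{char}k\neq2,3$.
\end{enumerate}
\end{theorem}

The explicit form of the blow-ups also gives the following.

\begin{cor}\label{cor:coh}
Let $k$ be a field with $\operatorname{char}k\ne2,3$, and let $A=k[a,b,x_i,y_i]/(y_i^2-x_i^3-ax_i-b)_{i\in[m]}$. Then $\bigoplus_d H^0(\Mb_{1,n},\bL_n^{d})=A$. If $n\le 11$, then for every $d\in\bZ$ the group $H^q(\Mb_{1,n},\bL_n^{d})$ vanishes for $0<q<n$, and is dual to $A_{n-11-d}$ for $q=n$.
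\end{cor}

\subsection{Background on blow-up descriptions in genus one}
Two papers extend \cite{Inc}, both assuming that $6$ is invertible. Arena, Di Lorenzo, Inchiostro, Mathur, Obinna and Pernice \cite[Theorem 7.3]{A+} prove that $\Mb_{1,n}$ is a weighted blow-up of the stack of pseudostable curves. Battistella and Di Lorenzo \cite{BDL} prove that for $n\le5$ it is connected to a weighted projective stack by weighted blow-ups and blow-downs, and that for $n=3$ no blow-down is needed. They pass through Smyth's compactifications \cite{Smy}, using the equations of Lekili and Polishchuk \cite{LP}. The maps between Smyth's compactifications are resolved for all $n$ in \cite{RSW,Smy3}.

We take a different route, letting the markings run into the singular point of a Weierstrass curve. This gives a morphism for every $n$, at the price of singular intermediate stacks. We do not construct a chain of blow-ups and blow-downs through smooth stacks. In characteristic zero Theorem \ref{thm:main} has no analogue for $g,n\ge2$, since $\bL_n$ is then not semiample by Keel's example \cite[\S3]{Keel}.

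Several ingredients are classical. The permutohedral varieties are the moduli spaces of Losev and Manin \cite{LM}. Step (2) rests on Knudsen's stabilization \cite{Knu}, and step (3) follows Fulton--MacPherson \cite{FM} and Hassett \cite{Has}. Graded unipotent groups are familiar from non-reductive invariant theory \cite{BDHK}, and the covers in Lemma \ref{lem:proper} from the study of topological modular forms \cite{Mat}. The test curves of Section \ref{sec:sharp}, and the principle that birational contractions only affect the boundary, come from Gibney, Keel and Morrison \cite{GKM}.

\subsection{Conventions}
We work over $\bZ$ unless we say otherwise, and points are geometric points. We write $\Theta=[\bA^1/\Gm]$. An object of $\Theta$ is a line bundle with a section; we denote it by the section, and multiply such objects by tensor product.

A weighted blow-up is the stacky Proj of a Rees algebra $\bigoplus I_d$, as in \cite{QR}. When weights are assigned to generators of an ideal, $I_d$ is generated by the monomials of weight at least $d$.

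For $K\subset[n]$ with $|K|\geq2$, let $\delta_K\subset\Mb_{1,n}$ be the divisor of curves with a rational tail carrying the markings in $K$. The remaining boundary divisor is $\delta_\irr$. We use the standard relations $12\lambda=\delta_\irr$ and $c_1(\bL_i)=\psi_i=\lambda+\sum_{K\ni i}\delta_K$.

\section{$\Mb_{1,n}$ as an iterated weighted blow-up}

\subsection{Rescaling Weierstrass curves}
For a finite set $I$, let $V_I$ be the affine scheme with coordinates $a_1,a_2,a_3,a_4,a_6$ and $x_i,y_i$ for $i\in I$, and with equations
\[y_i^2+a_1x_iy_i+a_3y_i=x_i^3+a_2x_i^2+a_4x_i+a_6.\]
The group $U$ of substitutions $(x,y)\mapsto(x+r_2,y+r_1x+r_3)$ acts on $V_I$. Give weight $j$ to $a_j$ and $r_j$, and weights $2,3$ to $x_i,y_i$. The multiplicative monoid $\bA^1$ then acts on $V_I$, and acts on $U$ by group endomorphisms, with $\tau\cdot(gv)=(\tau\cdot g)(\tau\cdot v)$. Put
\[\cW_I=[V_I/(U\rtimes\Gm)],\qquad \cW=\cW_\emptyset.\]
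This is the stack of Weierstrass curves with affine points indexed by $I$. The character $U\rtimes\Gm\to\Gm$ defines a line bundle $\cO(1)$, the Hodge bundle.

Call a point of $\cW_I$ \emph{degenerate} if the curve is cuspidal and all the marked points are at the cusp. Equivalently, it lies in the $U$-orbit of the vertex $0\in V_I$. Let $\cW_I^\circ$ be the non-degenerate locus. Thus $\cW^\circ=\Mb_{1,1}$ by \cite{Del}, and $\cX_n=\cW_{[m]}^\circ$.

The map $(\tau,v)\mapsto\tau\cdot v$ descends to a morphism
\[\sigma:\Theta\times\cW_I\longrightarrow\cW_I.\]
Indeed, we send the arrow $(\mu,g,\nu):(\tau,v)\to(\mu\tau,g(\nu\cdot v))$, where $\mu,\nu\in\Gm$ and $g\in U$, to the element $((\mu\tau)\cdot g,\mu\nu)$ of $U\rtimes\Gm$. This is compatible with composition. The same formula shows that $\sigma$ is an action of the monoid $\Theta$, that it commutes with forgetting marked points, and that $\sigma^*\cO(1)$ is $\cO(1)$ twisted by the line bundle of $\tau$. We continue to write it as $\tau\cdot(-)$.

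\begin{lemma}\label{lem:proper}
The stack $\cW_I^\circ$ is open in $\cW_I$. It is proper over $\bZ$ with finite diagonal, and over a field its coarse space is projective. The morphism $\sigma:\Theta\times\cW_I^\circ\to\cW_I$ is proper, and it is an isomorphism over $\cW_I^\circ$.
\end{lemma}

\begin{proof}
Let $\phi:V_I\to\bA^N$ be given by $c_4$, the discriminant, and the values at each marked point of the division polynomials
\[2y+a_1x+a_3,\qquad 3x^4+b_2x^3+3b_4x^2+3b_6x+b_8\]
(notation of \cite[III.1]{Sil}). These functions are $U$-invariant and homogeneous of positive weights $w$. The first two vanish exactly on cuspidal curves. On $y^2=x^3$ the division polynomials are $2y$ and $3x^4$, whose only common zero is the cusp in every characteristic. So $\phi^{-1}(0)$ is the degenerate locus.

We claim that $[V_I/U]\to\bA^N$ is proper with finite fibers. Recall that by the graded Nakayama lemma, a graded morphism of positively graded affine schemes of finite type is finite if only the vertex maps to the vertex. A point of $U$ preserving $y^2=x^3$ fixes the cusp and its tangent line, so it is trivial. Hence $U\times V_I\to V_I\times V_I$ is finite, and $[V_I/U]$ is separated.

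Next let $V'\subset V_I$ be defined by $a_1=a_3=a_6=0$ over $\bZ[1/2]$, and by $a_2=a_4=a_6=0$ over $\bZ[1/3]$. In both cases $V'$ meets every orbit. In the first case, complete the square and move a root of the cubic to $0$. In the second, a non-cuspidal curve has a smooth point of order $3$, which we move to $(0,0)$ with horizontal tangent. The only degenerate point of $V'$ is the vertex. This is clear in the first case, and in the second it follows from the expressions $a_1(a_1^3-24a_3)$ and $a_3^3(a_1^3-27a_3)$ for $c_4$ and the discriminant. So $V'\to\bA^N$ is finite, and the claim follows.

Thus $\cW_I\to[\bA^N/\Gm]$ is proper with finite fibers, and $\cW_I^\circ$ is the preimage of $\cP(w)$. This gives the assertions on $\cW_I^\circ$; its diagonal is proper and affine, hence finite. The composition
\[\Theta\times\cW_I^\circ\to\Theta\times\cP(w)\to[\bA^N/\Gm]\]
is proper, because the second arrow is the usual weighted blow-up of the origin. It factors through $\sigma$, and $\cW_I$ is separated over $[\bA^N/\Gm]$, so $\sigma$ is proper. Finally $\sigma^{-1}(\cW_I^\circ)=\{\tau\neq0\}=\cW_I^\circ$.
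\end{proof}

\begin{definition}\label{def:wb}
Let $\cC$ be a closed subset of an algebraic stack $\cX$. Suppose that we are given an open neighborhood $\cU$ of $\cC$ and a flat morphism $\rho:\cU\to\cW_I$, such that $\cC$ is the preimage of the degenerate locus. The \emph{Weierstrass blow-up} of $\cX$ along $\cC$, with respect to $\rho$, is obtained by gluing
\[\cU\times_{\cW_I}(\Theta\times\cW_I^\circ)\]
to $\cX\smallsetminus\cC$ along $\cU\smallsetminus\cC$.
\end{definition}

By Lemma \ref{lem:proper} it is proper over $\cX$, and an isomorphism away from $\cC$. Its formation commutes with any change of the base scheme.

\begin{lemma}\label{lem:classical}
Over a ring $R$ in which $6$ is invertible, we have $\cW_I=[\Spec A_I/\Gm]$, where
\[A_I=R[a,b,x_i,y_i]/(y_i^2-x_i^3-ax_i-b)_{i\in I}.\]
The Weierstrass blow-up is the weighted blow-up of the ideal $\rho^*(a,b,x_i,y_i)$ with weights $4,6,2,3$.
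\end{lemma}

\begin{proof}
The map $U\times\Spec A_I\to V_I$ is a graded isomorphism. This gives the first claim, and identifies $\sigma$ with the scaling of $\Spec A_I$. The Rees algebra of the given weights has $I_d=(A_I)_{\geq d}$. The extended Rees algebra $\bigoplus_{d\in\bZ}I_dT^d$ is the polynomial ring $A_I[\tau]$, where $\tau=T^{-1}$ and $f\in(A_I)_d$ corresponds to $fT^d$. So the weighted blow-up of $\Spec A_I$ is
\begin{equation}\label{eq:local}
[(\bA^1\times(\Spec A_I\smallsetminus0))/\Gm]\to\Spec A_I,\qquad(\tau,v)\mapsto\tau\cdot v,
\end{equation}
where $\tau$ has weight $-1$. This is the pull-back of $\sigma$. Weighted blow-ups commute with flat base change, so the lemma follows.
\end{proof}

\begin{remark}
If only $2$ is invertible, we can still use $U$ to arrange $a_1=a_3=x_1=0$. Hence $\cX_n$ is a weighted complete intersection over $\bZ[1/2]$, and $\cX_2=\cP(2,3,4)$ with coordinates $a_2,y_1,a_4$.
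\end{remark}

\subsection{The weighted blow-ups of $\cX_n$}
We describe all the intermediate stacks of step (1) at once. Let $\cF$ be a collection of subsets of $[m]$ which contains $\emptyset$ and is closed under taking subsets.

\begin{definition}
An object of the stack $\cY_\cF$ consists of a Weierstrass curve $E$, an object $t_S$ of $\Theta$ for each nonempty $S\in\cF$, and for each $i\in[m]$ an affine point $\xi_i$ of the curve $z_i\cdot E$, where
\[z_i=\prod_{S\ni i}t_S.\]
At a given point, call $i$ \emph{active} if $(z_i\cdot E,\xi_i)$ is non-degenerate. We require that at every point:
\begin{enumerate}
\item[(a)] the sets $S$ with $t_S=0$ form a chain;
\item[(b)] if $z_i=0$, then $i$ is active;
\item[(c)] if $E$ is cuspidal, then the set of active indices is not in $\cF$.
\end{enumerate}
\end{definition}

These conditions are open. So $\cY_\cF$ is open in a fiber product of affine Weierstrass curves over the product of $\cW$ and a power of $\Theta$. In particular it is flat over $\bZ$ with integral geometric fibers. For $\cF=\{\emptyset\}$ it is $\cX_n$.

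\begin{prop}\label{prop:wall}
Suppose that $S\notin\cF$ and that $\cF'=\cF\cup\{S\}$ is closed under taking subsets. Put $I=[m]\smallsetminus S$. Let $\cC_S\subset\cY_\cF$ be the locus where $E$ is cuspidal and the set of active indices is $S$. Then $\cY_{\cF'}$ is the Weierstrass blow-up of $\cY_\cF$ along $\cC_S$, with respect to $\rho=(E,(\xi_i)_{i\in I})$. The exceptional divisor is $t_S=0$.
\end{prop}

\begin{proof}
Let $\cQ\to\cW$ be the stack parametrizing a curve $E$, objects $t_R$ for $\emptyset\neq R\subsetneq S$ satisfying (a), and for each $i\in S$ a point of $z_i'\cdot E$ making $i$ active. Here $z_i'=\prod_{i\in R\subsetneq S}t_R$. The stack $\cQ$ is flat over $\cW$.

Let $\cU\subset\cY_\cF$ and $\cU'\subset\cY_{\cF'}$ be the open substacks where all indices in $S$ are active and $t_R\neq0$ for all $R\not\subset S$. On them we may normalize these $t_R$ to be $1$, so that $z_i=1$ for $i\in I$.

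On $\cU$ condition (c) is automatic, so
\[\cU=\cQ\times_\cW\cW_I.\]
The projection $\rho:\cU\to\cW_I$ is therefore flat. By (c), $\cC_S$ is the closed locus where $E$ is cuspidal and no index of $I$ is active. By (b) it lies in $\cU$. So it is the preimage under $\rho$ of the degenerate locus.

The set $S$ is maximal in $\cF'$. So on $\cU'$ condition (c) says that $(E,(\xi_i)_{i\in I})$ is non-degenerate, while (a) puts no constraint on $t_S$. For $i\in S$ we have $z_i\cdot E=z_i'\cdot(t_S\cdot E)$. Hence
\[\cU'=\cQ\times_\cW(\Theta\times\cW_I^\circ)=\cU\times_{\cW_I}(\Theta\times\cW_I^\circ),\]
where $\Theta\times\cW_I^\circ$ maps to $\cW$ by $t_S\cdot E$.

By (a), (b) and the maximality of $S$, the divisor $t_S=0$ lies in $\cU'$. Its complement in $\cY_{\cF'}$ is $\cY_\cF\smallsetminus\cC_S$. On the overlap both descriptions normalize $t_S$ to $1$, so the gluing is that of Definition \ref{def:wb}.
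\end{proof}

Explicitly, the blow-down replaces $E$ by $t_S\cdot E$ and $\xi_i$ by $t_S\cdot\xi_i$ for $i\in I$, and forgets $t_S$. Hence the composition $\cY_\cF\to\cX_n$ is
\begin{equation}\label{eq:down}
(E,t_S,\xi_i)\longmapsto\Big(\prod_St_S\cdot E,\ \ \prod_{S\not\ni i}t_S\cdot\xi_i\Big).
\end{equation}
This specifies the transforms of $a,b,x_i,y_i$ in Theorem \ref{thm:main}: they are the coefficients of $E$ and the coordinates of $\xi_i$.

The locus where all $t_R$ are nonzero is dense in every fiber of $\cQ\to\cW$, and so in $\cC_S$. Thus $\cC_S$ is the strict transform named in Theorems \ref{thm:main} and \ref{thm:Z}.

Suppose that $6$ is invertible. On $\cC_S$ we have $a=b=0$, and $\xi_i=(\theta_i^2,\theta_i^3)$ with $\theta_i$ invertible for $i\in S$. Normalize every $\theta_i$ to $1$. What remains is the space of tuples $(t_R)_{\emptyset\ne R\subsetneq S}$ satisfying (a), modulo the torus of those $(\mu_R)$ for which $\prod_{R\ni i}\mu_R$ is independent of $i\in S$. This is the Cox presentation of the permutohedral variety of dimension $|S|-1$.

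\subsection{A small resolution}
Let $\cY$ be the stack $\cY_\cF$ for the collection of all subsets of $[m]$. It is the outcome of step (1), so it is proper. Condition (c) now says that $E$ is stable.

Let $\cE\to\Mb_{1,1}$ be the universal curve, $O$ its origin, $\iota$ its inversion, and $\cE^m$ its fiber power. Write $\cE$ in homogeneous coordinates $(x:y:z)$ of weights $2,3,1$. Then it is the stack of triples $(E,z,\xi)$ with $\xi\in z\cdot E$ satisfying (b), and $O$ is the divisor $z=0$. This gives the following description.

\begin{quote}
$(*)$ The stack $\cY$ parametrizes objects $(E,p_1,\dots,p_m)$ of $\cE^m$, together with objects $t_S$ satisfying (a) and isomorphisms $\prod_{S\ni i}t_S\cong p_i^*O$ in $\Theta$.
\end{quote}

For $i\neq j$ put $z_{ij}=\prod_{S\ni i,j}t_S$, and write $z_i=z_{ij}w_i$ and $z_j=z_{ij}w_j$. By (a), $w_i$ and $w_j$ have no common zero. Define closed substacks of $\cY$ by
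\[\cD_{ij}=\{w_j\cdot\xi_i=w_i\cdot\xi_j\},\qquad\cA_{ij}=\{w_j\cdot\xi_i=\iota(w_i\cdot\xi_j)\}.\]
On both of them $w_i$ and $w_j$ are invertible: if $w_i=0$, the right side is the cusp, and by (b) the left side is not. So on each of them $\xi_j$ is determined by $\xi_i$, and each is isomorphic to the stack $\cY$ for $m-1$ points. They are therefore the strict transforms of the loci $p_i=p_j$ and $p_i=-p_j$.

Where $z_{ij}\neq0$, they are the pull-backs of the diagonal and of the graph of $\iota$ in $\cE^2$. They are Cartier divisors except where $p_i$ and $p_j$ are both the node of $E$, since elsewhere they are sections of a smooth relative curve. Away from that locus we have
\begin{equation}\label{eq:diag}
(p_i,p_j)^*(\text{diagonal})=\cD_{ij}+\{z_{ij}=0\}.
\end{equation}
To check this near a zero of $z_{ij}$, use the coordinate $zx/y$ on $\cE$ along $O$. The diagonal pulls back to $z_{ij}(w_ix_i/y_i-w_jx_j/y_j)$. The second factor is an equation for $\cD_{ij}$, since $x/y$ is a global coordinate on the affine smooth locus of $y^2=x^3$.

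Near the node, $\cE$ has the \'etale local equation $uv=q$, where $q$ is an \'etale coordinate on $\Mb_{1,1}$. We write $u_i,v_i$ for the coordinates of $p_i$.

\begin{lemma}\label{lem:node}
Near a point where $p_i$ and $p_j$ are both the node, the blow-up of $\cA_{ij}$ is the blow-up of $(u_i,u_j)$. The ideal of the graph of $\iota$ in $\cE^2$ becomes invertible on $\Mb_{1,3}$.
\end{lemma}

\begin{proof}
The inversion swaps the two branches and fixes $q$. So $\iota^*u=\epsilon v$ and $\iota^*v=\epsilon^{-1}u$ for a unit $\epsilon$. With $\epsilon_j=\epsilon(p_j)$, the ideal of $\cA_{ij}$ is $\cI=(u_i-\epsilon_jv_j,\ u_j-\epsilon_jv_i)$. Since $u_iv_i=u_jv_j$, we get
\begin{equation}\label{eq:ideal}
u_j\,\cI=(u_j-\epsilon_jv_i)\,(u_i,u_j).
\end{equation}
Both $u_j$ and $u_j-\epsilon_jv_i$ are nonzerodivisors on every fiber over $\bZ$, hence after any base change. This proves the first claim.

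For the second, the graph is Cartier except where both points are the node. So it suffices to identify its blow-up with $\Mb_{1,3}$ over the open set $p_1\ne O$. View the blow-up as a family of curves over the first factor $\cE$. Its two charts are
\[su_2=u_1\quad(\text{with }v_2=sv_1),\qquad s'v_2=v_1\quad(\text{with }u_2=s'u_1),\]
where $ss'=1$. This is a family of nodal curves. When $p_1$ is the node, a rational component is inserted there, and the diagonal lifts to the smooth point $s=1$ of that component. So we have a family of stable $2$-pointed curves whose contraction is the tautological one. Contraction identifies $\Mb_{1,2}$ with $\cE$ by \cite[\S2]{Knu}, so this is the universal family $\Mb_{1,3}\to\Mb_{1,2}$.
\end{proof}

Let $\cZ\to\cY$ be the blow-up of the product of the ideals of all the $\cA_{ij}$. We keep the name $\cD_{ij}$ for the strict transforms. Let $\partial\subset\cZ$ be the union of the divisors $t_S=0$ and of the locus where $E$ is singular.

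\begin{definition}
On a stack smooth over $\bZ$ with a divisor $\partial$, we say that Cartier divisors $\cD_{ij}$ are in \emph{braid position} if, smooth locally around each point, there are a partition of $[m]$ into blocks and functions $f_i$ with the following properties.
\begin{enumerate}
\item If $i,j$ are in the same block, then $\cD_{ij}=\{f_i=f_j\}$, and it contains the point. Otherwise $\cD_{ij}$ misses the point.
\item Fix an index $i_0$ in each block. The differences $f_i-f_{i_0}$, for $i\ne i_0$ in the block of $i_0$, are part of a system of \'etale coordinates over $\bZ$. The divisor $\partial$ is cut out by a product of some of the remaining coordinates.
\end{enumerate}
\end{definition}

\begin{prop}\label{prop:small}
The stack $\cZ$ is smooth over $\bZ$, the morphism $\cZ\to\cY$ is small, and its formation commutes with base change. The divisors $\cD_{ij}$ are in braid position.
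\end{prop}

\begin{proof}
Fix a point of $\cY$. Pass to a smooth chart given by an \'etale chart of $\Mb_{1,1}$ with a Weierstrass equation, and by trivializing the line bundles of the $t_S$. Let $N$ be the set of indices for which $p_i$ is the node.

For $i\notin N$, the point $\xi_i$ is smooth on $z_i\cdot E$, and we choose a relative \'etale coordinate $f_i$ there. If our point lies on $\cD_{ij}$, the unit $z_i/z_j$ identifies the two curves, and we use the same coordinate on both. Then $\cD_{ij}$ is $f_i=f_j$. The chart is \'etale over the product of
\[T_N=\Spec\bZ[q,u_i,v_i]/(u_iv_i-q)_{i\in N}\]
with the affine space whose coordinates are the $t_S$ and the $f_i$ for $i\notin N$. If $E$ is smooth, $q$ denotes any \'etale coordinate on $\Mb_{1,1}$.

By Lemma \ref{lem:node}, $\cZ$ is pulled back from the blow-up of $T_N$ along $\prod_{i<j}(u_i,u_j)$. In a local ring of this blow-up, any two of the $u_i$ are comparable under divisibility. So the blow-up is covered by charts indexed by the orderings $i_1,\dots,i_r$ of $N$. For $r\geq1$ such a chart is an affine space, with coordinates
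\[s_0=u_{i_1},\qquad s_l=u_{i_{l+1}}/u_{i_l}\quad(0<l<r),\qquad s_r=v_{i_r}.\]
On it $u_{i_l}=s_0\cdots s_{l-1}$, $v_{i_l}=s_l\cdots s_r$ and $q=s_0\cdots s_r$. This computation and \eqref{eq:ideal} are valid over any ring. Thus $\cZ$ is smooth and commutes with base change. The exceptional locus lies in the union of the loci $u_i=v_i=0$, which have codimension two.

Let $i$ precede $j$ in $N$, and put $\kappa=u_j/u_i$. The diagonal has ideal $(u_i-u_j,v_i-v_j)=(1-\kappa)(u_i,v_j)$, so its strict transform is $\kappa=1$. At a given point of the chart, divide $N$ into the maximal intervals on which the ratios $u_j/u_i$ are units. For $i\in N$, let $f_i$ be the ratio of $u_i$ to the first $u$ of its interval. Apart from the constant function $1$ at the start of each interval, the $f_i$ can replace the invertible $s_l$ with $0<l<r$ as coordinates. Grouping the indices of each interval according to the value of $f_i$ gives the remaining blocks.
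\end{proof}

\subsection{Identification with $\Mb_{1,n}$}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:Z}]
Write $\cM=\Mb_{1,n}$. We work over $\bZ$ until the last step.

\smallskip\noindent\textbf{Step 1:} A morphism $\cM\to\cZ$.

Remembering only the markings $i$ and $n$ gives $p_i:\cM\to\Mb_{1,2}=\cE$, with the marking $n$ as origin. These maps give a representable morphism $\cM\to\cE^m$, which is an open immersion on $\cM_{1,n}$. By the usual pull-back formula for boundary divisors,
\[p_i^*O=\sum_{i\in S\subset[m]}\delta_{S\cup\{n\}}.\]
Two divisors $\delta_{S\cup\{n\}}$ meet only if the sets $S$ are nested. So by $(*)$ we get a morphism $\cM\to\cY$, with $t_S$ pulling back to $\delta_{S\cup\{n\}}$.

The ideal of $\cA_{ij}$ becomes invertible on $\cM$. Where $p_i$ and $p_j$ are both the node, this follows from Lemma \ref{lem:node}; elsewhere $\cA_{ij}$ is Cartier. Hence our morphism lifts to $\Phi:\cM\to\cZ$. We claim that
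\begin{equation}\label{eq:pull}
\Phi^*\cD_{ij}=\sum_{\{i,j\}\subset K\subset[m]}\delta_K.
\end{equation}
We may check this away from the curves with two non-separating nodes, which have codimension two. Then no $p_i$ is the node. Near $O\times O$, the map $\Mb_{1,3}\to\cE^2$ is the blow-up of $O\times O$. So the diagonal pulls back to $\delta_{\{i,j\}}+\delta_{\{i,j,n\}}$ on $\Mb_{1,3}$, and to $\sum_{\{i,j\}\subset K\subset[n]}\delta_K$ on $\cM$. By \eqref{eq:diag}, we obtain $\Phi^*\cD_{ij}$ by subtracting the terms with $n\in K$.

\smallskip\noindent\textbf{Step 2:} Blowing up the diagonals.

We run through the subsets $J\subset[m]$ with $|J|\geq2$ in order of decreasing cardinality. Let $\cG$ be the collection of subsets already treated, and put $\cD_J=\bigcap_{i,j\in J}\cD_{ij}$. We prove by induction that the current stack $\cZ_\cG$ has these properties:
\begin{itemize}
\item it is smooth, the $\cD_{ij}$ are in braid position, and $\cD_K=\emptyset$ for $K\in\cG$;
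\item $\Phi$ lifts to $\cZ_\cG$, and \eqref{eq:pull} holds with the terms $K\in\cG$ omitted.
\end{itemize}
For $\cG=\emptyset$ this is Proposition \ref{prop:small} and Step 1.

Let $J$ be the next subset. All strictly larger subsets are in $\cG$, so $J$ is a block at each point of $\cD_J$. Thus $\cD_J$ is smooth and transverse to $\partial$. Since $\cZ_\cG\to\cX_n$ is an open immersion outside $\partial$, it follows that $\cD_J$ is the strict transform of the corresponding diagonal.

Blow up $\cD_J$, and add the exceptional divisor to $\partial$. Replace each $\cD_{ij}$ by its pull-back, subtracting the exceptional divisor if $i,j\in J$. When $|J|=2$ this does not change the stack. On the chart where $\gamma=f_{i_1}-f_{i_0}$ defines the exceptional divisor, with $i_0,i_1\in J$, replace $f_i$ by $(f_i-f_{i_0})/\gamma$ for $i\in J$. The new functions are $0$ for $i_0$ and $1$ for $i_1$. The others, together with $\gamma$, replace the old differences as coordinates. So the $\cD_{ij}$ remain in braid position, and $\cD_J$ becomes empty.

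It remains to see that the ideal of $\cD_J$ pulls back to $\cO(-\delta_J)$ on $\cM$. For $i,j\in J$, the divisor $\Phi^*\cD_{ij}$ contains $\delta_J$. At a point of $\cM$, consider the sets $K\subset[m]$ with $K\notin\cG$ and $K\neq J$ such that $\delta_K$ passes through the point. They are pairwise nested or disjoint, and none contains $J$. So some pair $i,j\in J$ lies in none of them, and for this pair $\Phi^*\cD_{ij}=\delta_J$ near the point. Hence $\Phi$ lifts to the blow-up, and the exceptional divisor pulls back to $\delta_J$. This completes the induction.

\smallskip\noindent\textbf{Step 3:} The final lift $\Phi:\cM\to\cZ_\cG$ is an isomorphism.

Both stacks are integral, and smooth and proper over $\bZ$. The morphism $\Phi$ is representable, since $\cM\to\cE^m$ factors through it, and it is an open immersion on $\cM_{1,n}$. So it is proper and birational. As the target is normal, $\Phi$ is an isomorphism over every point of codimension one.

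Each boundary divisor $\delta$ of $\cM$ is irreducible, and is the preimage of a Cartier divisor $D$. For $\delta_\irr$ we take the locus where $E$ is singular, for $\delta_{S\cup\{n\}}$ the divisor $t_S=0$, and for $\delta_J$ the total transform of the corresponding exceptional divisor. The point lying over a generic point of $D$ has codimension one, so it is the generic point of $\delta$. Therefore $\Phi$ is \'etale at all points of codimension one of $\cM$.

Smooth locally on the target, the locus where $\Phi$ is not \'etale is the zero locus of a Jacobian determinant. It contains no divisor, so it is empty. A representable, proper, \'etale and birational morphism is an isomorphism.

\smallskip\noindent\textbf{Step 4:} Conclusion.

All three kinds of blow-up commute with base change: the first by definition, the second by Proposition \ref{prop:small}, and the third because the centers and the ambient stacks are smooth over $\bZ$. By \eqref{eq:down}, the pull-back of $\cO(1)$ to $\cM$ is $\lambda+\sum_S\delta_{S\cup\{n\}}=\psi_n$. With Lemma \ref{lem:proper} and Proposition \ref{prop:wall}, this proves Theorem \ref{thm:Z}. Theorem \ref{thm:main} follows by Lemma \ref{lem:classical}.
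\end{proof}

\section{Powers of the cotangent line}

\begin{proof}[Proof of Corollary \ref{cor:coh}]
The ring $A_I$ is a complete intersection of dimension $|I|+2$. Its generators have total weight $10+5|I|$, and its equations have total degree $6|I|$. Hence $H^q(\cW_I^\circ,\cO(d))$ is $(A_I)_d$ for $q=0$, is dual to $(A_I)_{|I|-10-d}$ for $q=|I|+1$, and vanishes otherwise.

The cohomology of the structure sheaf of the blow-up \eqref{eq:local} is $\bigoplus_{d\geq0}H^q(\cW_I^\circ,\cO(d))$. By flat base change, each blow-up $f$ in step (1) therefore satisfies $f_*\cO=\cO$, and satisfies $Rf_*\cO=\cO$ if $|I|\le9$. The morphism of step (2) is locally a toric resolution of the normal toric variety $T_N$, and those of step (3) are blow-ups of smooth centers in smooth stacks. So these also satisfy $Rf_*\cO=\cO$.

In step (1) we always have $|I|\leq n-2$. By the projection formula,
\[H^q(\Mb_{1,n},\bL_n^d)=H^q(\cX_n,\cO(d))\]
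for $q=0$, and for all $q$ if $n\le11$. Now apply the first paragraph with $I=[m]$.
\end{proof}

\section{Birational contractions of $\overline M_{1,n}$}\label{sec:sharp}

In this section the base is an algebraically closed field, and $M=\overline M_{1,n}$ is the coarse space. It is normal, projective and $\bQ$-factorial. In every characteristic, $\lambda$ and the $\delta_K$ form a basis of $\Cl(M)_\bQ$; see \cite{Mor} and \cite[Theorem B]{FV}.

\subsection{The graph of a nef divisor}
Write a divisor class as
\[H=h\lambda+\sum_Kh_K\delta_K,\]
and put $h_{\{i\}}=0$. Let $\Gamma$ be the graph on $[n]$ whose edges are the pairs $e$ with $h_e>0$. We write $\Gamma-K$ for the graph obtained by deleting the vertices in $K$.

\begin{lemma}\label{lem:graph}
Let $n\geq2$, and let $H$ be nef.
\begin{enumerate}
\item We have $h\geq h_{[n]}$, and $h_{K\cup L}\geq h_K+h_L$ for disjoint nonempty $K,L$. In particular, $0\le h_K\leq h_{K'}\le h$ for $K\subset K'$.
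\item If $\Gamma$ is connected, then $H$ has positive degree on every complete irreducible curve meeting $M_{1,n}$.
\item If $\Gamma$ is disconnected, then a curve of $H$-degree zero passes through a general point of $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Attach a fixed smooth rational curve carrying all the markings to a varying elliptic tail. On this family $H$ has degree $(h-h_{[n]})/24$.

Next take the universal curve over $\overline M_{0,4}$. At two of its sections attach fixed smooth rational tails marked by $K$ and by $L$, or simply place the marking if the set is a singleton. Join the other two sections through a fixed smooth rational curve carrying the remaining markings, or to each other if there are none. On this family $\delta_{K\cup L}$ has degree $1$, the classes $\delta_K$ and $\delta_L$ have degree $-1$ when defined, and the other basis elements have degree $0$. So $H$ has degree $h_{K\cup L}-h_K-h_L$.

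(2) By (1), $H$ is an effective combination of boundary divisors. Its support contains $\delta_\irr$, and every $\delta_K$ such that $K$ contains an edge. A curve $C$ of degree zero which meets $M_{1,n}$ must avoid all of these. So the genus one component is smooth with constant $j$-invariant along $C$. After a finite cover, it is a fixed elliptic curve $E$, and the markings give maps $p_i:C\to E$. For an edge $\{i,j\}$ the map $p_i-p_j$ misses the origin, so it is constant. As $\Gamma$ is connected, all the differences are constant, and $C$ is a point.

(3) Let $I$ be a component of $\Gamma$. On a general pointed elliptic curve $E$, translate the markings in $I$ by a varying point of $E$. This family has $\lambda$-degree zero. It meets only the divisors $\delta_{\{i,j\}}$ with $i\in I$ and $j\notin I$, whose coefficients in $H$ vanish.
\end{proof}

From now on, let $f:M\to P$ be a birational morphism onto a normal projective variety, and let $H$ be the pull-back of an ample class. By Lemma \ref{lem:graph}(3), $\Gamma$ is connected. By Lemma \ref{lem:graph}(2), every divisor contracted by $f$ is a boundary divisor.

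The divisor $\delta_\irr$ is not contracted. Indeed, it is proportional to a general fiber of the $j$-invariant, whose image in $P$ is a nonzero effective divisor and so is not torsion. Since $\Cl(P)$ is the quotient of $\Cl(M)$ by the contracted divisors,
\begin{equation}\label{eq:rank}
\operatorname{rank}\Cl(P)=1+\#\{K:\delta_K\text{ is not contracted}\}.
\end{equation}

\begin{lemma}\label{lem:survive}
Let $e\subset K\subsetneq[n]$ with $|e|=2$, and assume that:
\begin{enumerate}
\item[(i)] $h_K=h_e$;
\item[(ii)] every vertex of $K\smallsetminus e$ is adjacent in $\Gamma$ to a vertex of $e$;
\item[(iii)] every component of $\Gamma-K$ contains a vertex $l$ with $h_{K\cup\{l\}}>h_K$.
\end{enumerate}
Then $\delta_K$ is not contracted.
\end{lemma}

\begin{proof}
The divisor $\delta_K$ is the image of $\overline M_{0,K\cup\{*\}}\times\overline M_{1,K^c\cup\{\bullet\}}$ under a finite map, and its normal bundle is $-\psi_*-\psi_\bullet$. The pull-back of $H$ is a sum of nef classes $H_0$ and $H_1$ from the two factors. It suffices to show that each of them is positive on every curve meeting the interior of its factor.

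Using $\psi_\bullet=\lambda+\sum_L\delta_{L\cup\{\bullet\}}$, we find
\[H_1=(h-h_K)\lambda+\sum_{L\subset K^c,\ |L|\ge2}h_L\delta_L+\sum_{\emptyset\neq L\subset K^c}(h_{K\cup L}-h_K)\delta_{L\cup\{\bullet\}}.\]
Its graph is connected by (iii), so Lemma \ref{lem:graph}(2) applies.

On the genus zero factor we have $\psi_*=\sum_{e\subset L\subsetneq K}\delta_L$. By (i), $h_L=h_K$ for all these $L$. Hence
\[H_0=\sum_{L\subsetneq K}h_L\delta_L-h_K\psi_*=\sum_{L\subset K,\ e\not\subset L}h_L\delta_L,\]
which is effective. Let $C$ be a curve of degree zero meeting the interior. Write $e=\{i,j\}$, and let $l\in K\smallsetminus e$. By (ii) we may assume that $l$ is adjacent to $i$. Then $C$ avoids every $\delta_L$ with $i,l\in L$ and $j\notin L$. So the cross-ratio of $i,j,l,*$ omits a value on $C$, and is constant. This holds for every $l$, so $C$ is a point.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}(1)}
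Let $n\geq4$. We will choose a spanning tree $T$ of $\Gamma$. To each pair $e\subset[n]$ which is not an edge of $T$ we will attach a set $K(e)$ satisfying Lemma \ref{lem:survive}, in an injective way. There are $\binom n2-(n-1)=\binom{n-1}2$ such pairs, so the bound will follow from \eqref{eq:rank}.

\smallskip\noindent\textbf{Step 1:} The tree.

Call an edge $e$ \emph{dominant} if $h_e=h_{[n]}$. By Lemma \ref{lem:graph}(1), a dominant edge meets every edge. So a cycle of dominant edges would be a triangle. Since $n\geq4$ and $\Gamma$ is connected, some edge would join a vertex of this triangle to a fourth vertex, and would miss the opposite side. Hence the dominant edges form a forest, and we choose a spanning tree $T$ containing all of them.

\smallskip\noindent\textbf{Step 2:} The sets $K(e)$.

If $e$ is not an edge of $\Gamma$, put $K(e)=e$. Condition (iii) holds because $h_e=0$ and every component of $\Gamma-e$ contains a neighbor of $e$.

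Now let $e=\{i,j\}$ be an edge of $\Gamma$ not in $T$. Let $i,i',\dots,j',j$ be the path in $T$ from $i$ to $j$; possibly $i'=j'$. In each component of $\Gamma-e$, choose one \emph{representative} which is joined to $i$ or $j$ by an edge of $T$. In the component containing the interior of the path, we choose $i'$ or $j'$, subject to the following rule. If exactly one of $\{i',j\}$ and $\{i,j'\}$ is an edge of $\Gamma$, we choose $j'$ in the first case and $i'$ in the second.

Among the sets $K$ consisting of $e$ and some of the representatives, let $K(e)$ be maximal with $h_K=h_e$. Conditions (i) and (ii) hold, and $K(e)\neq[n]$ because $e$ is not dominant.

To check (iii) for $K=K(e)$, take a component of $\Gamma-K$. It lies in a component of $\Gamma-e$, with representative $r$. If $r\notin K$, the two components coincide, and $h_{K\cup\{r\}}>h_K$ by maximality. If $r\in K$, our component contains a neighbor $l$ of $r$, and
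\[h_{K\cup\{l\}}\geq h_e+h_{\{r,l\}}>h_K.\]

\smallskip\noindent\textbf{Step 3:} Injectivity.

Suppose that $K(e)=K(e')=K$ with $e\neq e'$. Then $|K|\geq3$, so $e$ and $e'$ are edges of $\Gamma$ with $h_e=h_{e'}=h_K$. By Lemma \ref{lem:graph}(1) they meet, say $e=\{i,j\}$ and $e'=\{l,j\}$. The vertex $l$ is a representative for $e$, and $e'\notin T$, so $\{i,l\}\in T$.

After exchanging $e$ and $e'$ if necessary, the path in $T$ from $i$ to $j$ passes through $l$. Thus $i'=l$, and $j'\neq l$ since $e'\notin T$. We chose $i'$ as a representative although $\{i',j\}=e'$ is an edge of $\Gamma$. By our rule, $\{i,j'\}$ is then an edge too.

So $i$ and $j'$ lie in the same component of $\Gamma-e'$. This component contains the interior of the path in $T$ from $l$ to $j$. Its representative for $e'$ lies on that path, so it is not $i$. But $i\in K(e')\smallsetminus e'$ is a representative for $e'$, a contradiction.

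\smallskip\noindent\textbf{Step 4:} The bound is attained.

By Theorem \ref{thm:Z}, the map $\Mb_{1,n}\to\cX_n$ is an isomorphism away from the cuspidal locus, the loci where two points are at the node, and the loci where three points coincide. These have codimension at least two in $\cX_n$. As $\cX_n$ is a local complete intersection, it is normal. Its coarse space is projective by Lemma \ref{lem:proper}.

The divisors $\delta_K$ with $n\in K$ map to the cuspidal locus. Those with $K\subset[m]$ and $|K|\geq3$ map to the loci where three points coincide. Only $\binom m2$ of the $\delta_K$ remain, so equality holds by \eqref{eq:rank} and the lower bound. \qed

\subsection{Proof of Theorem \ref{thm:sharp}(2)}
The positive cases are known. Genus zero is Kapranov's theorem; see \cite[\S6]{Has} for a treatment valid in every characteristic. Suppose that $\operatorname{char}k\ne2,3$. Then $\Mb_{1,1}=\cP(4,6)$, and the case of $\Mb_{1,2}$ is \cite{Inc}. By \cite[Theorem 2.16 and its corollaries]{BDL}, $\Mb_{1,3}$ is obtained from $\cP(1,2,2,3)$ by blowing up three points with weights $2,3,4$, and then a curve with weights $4,6$.

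Conversely, suppose that $\Mb_{g,n}$ is an iterated weighted blow-up of a weighted projective stack. A weighted blow-up of a stack $\cX$ has a representable morphism to $\cX\times B\Gm$. By induction, all stabilizers of $\Mb_{g,n}$ are subgroups of tori, and so they are commutative.

If $g\geq2$, take a stable curve with two isomorphic elliptic tails which are exchanged by an automorphism. For $(g,n)=(2,0)$, glue the tails to each other. Otherwise attach them at $0,\infty\in\mathbb P^1$, put the rest of the pointed curve at $1$, and use $z\mapsto1/z$. This automorphism does not commute with the inversion on one tail, so $g\le1$.

If $g=1$ and $\operatorname{char}k\in\{2,3\}$, the elliptic curve with $j=0$ has a noncommutative automorphism group \cite[Appendix A]{Sil}. For $n\ge2$, so does the curve obtained by attaching to it a rational tail carrying all the markings. This excludes these characteristics.

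Finally, let $g=1$ and $n\geq4$. The blow-ups would give a birational morphism from $\overline M_{1,n}$ to a weighted projective space, whose class group has rank one. This contradicts part (1). \qed

\end{document}
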